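# Width of the Growth Zone in DLA Clusters: Sum Rules and Limits to Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth sites of a diffusion limited aggregation (DLA) cluster of mass $M$ and radius $R$ can be sorted by their exponent $\alpha=-\ln p/\ln R$ and their rescaled distance $x=r/R$ from the seed. Lee, Schwarzer, Coniglio and Stanley proposed that sites with a given $\alpha$ condense onto a circle $\bar x(\alpha)$. Later simulations favor a growth zone of finite relative width. For planar off-lattice DLA we derive exact sum rules that tie this width to the Coulomb energy of the angular fluctuations of the cluster. We prove that a strictly decreasing $\bar x(\alpha)$ forces a finite width, so the proposed strong and weak localization are both impossible. A finite width also follows if the growth measure is multifractal up to the scale $R$. Almost surely, and with no scaling assumption, the time-averaged width decays as a power of $M$ if and only if the anisotropy of the mass does. We also obtain a parameter-free relation between the deposition probability and the density correlation function.

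## I. INTRODUCTION

A diffusion limited aggregation (DLA) cluster [1] captures the next walker at its site $i$ with probability $p_i$. Each site with $p_i>0$ is assigned an exponent

$$\alpha_i=-\ln p_i/\ln R, \tag{1}$$

where $R\sim M^\nu$ is the radius at mass $M$ and $D=1/\nu$ is the fractal dimension. The number of "$\alpha$-sites" is written $R^{f(\alpha)}$, which defines the multifractal spectrum [2].

Where growth takes place is described by the distribution $P(x,M)$ of the rescaled deposition radius $x=r/R$. We denote its mean by $\bar x$ and its standard deviation by $\xi$. Plischke and Rácz [3] found $\xi\sim M^{\nu'-\nu}$ with $\nu'<\nu$, whereas Meakin and Sander [4] argued for $\nu'=\nu$.

Lee, Schwarzer, Coniglio and Stanley [5] combined the two descriptions in the joint distribution

$$N(\alpha,x,M)=\frac{R^{f(\alpha)}}{\sqrt{2\pi\xi^2(\alpha,M)}}\exp\left[-\frac{(x-\bar x(\alpha))^2}{2\xi^2(\alpha,M)}\right]. \tag{2}$$

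Their data show a limit $\bar x(\alpha)$ that decreases with $\alpha$, starting from values $\alpha<1$. For the width they considered three cases:

- (A) constant width, $\xi(\alpha,M)=A(\alpha)$;
- (B) strong localization, $\xi(\alpha,M)=A(\alpha)M^{-y}$;
- (C) weak localization, $\xi(\alpha,M)=A(\alpha)/\sqrt{\ln M}$.

The last two lead to multiscaling [6]. The authors favored (C) but could exclude none of the three.

The question has since been studied numerically. Somfai, Ball and co-workers [7,8] attributed the apparent narrowing to a slow correction to scaling and extrapolated a relative width $0.121\pm0.003$. Their interpretation was reexamined in Ref. [9]. The recent exact results concern other quantities. Halsey [10] related the amplitude of $\sum_ip_i^3$ to $D$. Dembo and Junge [11] excluded a maximally packed disc as the limit shape and left open a disc of lower density.

Here we treat the width analytically and obtain three results.

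1. Sites cannot stay ahead of a narrow growth zone [Eq. (17)]. Given the decreasing $\bar x(\alpha)$ of Ref. [5], only case (A) survives.
2. The width is bounded above and below in terms of the anisotropy of the mass [Eq. (20)]. It is also bounded below by the second moment of the growth measure [Eq. (25)]. These bounds do not use Eq. (2).
3. The deposition probability determines the logarithmic moment of the density correlation function exactly, at every mass [Eqs. (14) and (22)].

Our starting point is that the growth measure has constant potential on the cluster. This classical fact underlies the conservation of harmonic moments [12], and Dembo and Junge [11] use its lattice form to construct martingales. Bounding discrepancies by energies is also a known technique [13]. To our knowledge, the sum rules for the DLA growth zone and their consequences are new.

We derive the sum rules in Sec. II and the bounds on the width in Sec. III. Cases (A)–(C) are examined in Sec. IV and multifractality in Sec. V.

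## II. THE JOINT DISTRIBUTION FUNCTION AND THE SUM RULES

The particles are discs of unit diameter with centers $z_0=0,z_1,z_2,\dots$. Let $\mathcal A_M$ be the union of the closed discs of radius 1 about $z_0,\dots,z_{M-1}$. The center $z_M$ is the first point of $\mathcal A_M$ reached by a Brownian walker from infinity. Its distribution is the harmonic measure $\omega_M$, and $p_i$ is the probability of attaching to particle $i$. Note that $1\le|z_i-z_j|\le j$ for $i<j$.

We write $z=re^{i\theta}$, $u=\ln r$ and $t_+=\max(t,0)$. The letters $c$ and $C$ denote positive universal constants. Quantities refer to a single cluster unless they carry the ensemble brackets $\langle\ \rangle$. In particular, we read Eq. (2) as a description of typical clusters.

For $R=R_M$ we take the logarithmic capacity of $\mathcal A_M$, which is the effective radius of Ref. [8], and we put $L_M=\ln R_M$. Using a comparable length instead shifts $\alpha$ by $O(1/\ln R)$ and leaves $\xi/\bar x$ unchanged. We need three classical facts [14,15].

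(i) The potential of $\omega_M$ is constant on the cluster:

$$\int\ln|z-z'|\,d\omega_M(z')=L_M,\qquad z\in\mathcal A_M. \tag{3}$$

Taking $z=0$ shows that $u$ has mean $L_M$.

(ii) Capacity increases with the set, and the capacity of a continuum is at least a quarter of its diameter. Hence the largest value of $x$ on $\mathcal A_M$ satisfies $1\le x_{\max}\le4$, and $c\sqrt M\le R_M\le M$.

(iii) By Beurling's estimate, a disc of radius $xR$ has harmonic measure at most $Cx^{1/2}$. Hence $\int(\ln x)^2d\omega_M\le C$.

We measure the width of the growth zone by

$$\Gamma_M=\iint|u-u'|\,d\omega_M\,d\omega_M,\qquad \Delta_M=\int|u-L_M|\,d\omega_M. \tag{4}$$

These satisfy $\Delta_M\le\Gamma_M\le2\Delta_M$. Both $(u-L_M)_+$ and $(L_M-u)_+$ have mean $\Delta_M/2$. The usual width obeys

$$c\,\Gamma_M\le\xi\le\sqrt{8\Gamma_M}. \tag{5}$$

For the lower bound, apply $|\ln t|\le|t-1|(1+|\ln t|)$ to $t=x/\bar x$, and use $1\le\bar x\le4$, the Cauchy–Schwarz inequality and (iii). The upper bound follows from $(x-x')^2\le16|u-u'|$. Thus $\xi$ tends to zero, or decays as a power, exactly when $\Gamma_M$ does.

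Next we remove the angular average from the Coulomb interaction:

$$K(z,z')=\ln\frac{\max(r,r')}{|z-z'|}=\sum_{m\ge1}\frac{e^{-m|u-u'|}}{m}\cos m(\theta-\theta'). \tag{6}$$

Let $\mu$ be a probability measure of finite logarithmic energy, with compact support away from the origin. Put $\hat\mu(k,m)=\int e^{iku+im\theta}d\mu$. Abel summation of (6) gives

$$W[\mu]\equiv\iint K\,d\mu\,d\mu=\sum_{m\ne0}\int\frac{dk}{2\pi}\,\frac{|\hat\mu(k,m)|^2}{k^2+m^2}. \tag{7}$$

We call $W[\mu]$ the anisotropy of $\mu$. It is nonnegative and vanishes only if $\mu$ is rotationally symmetric.

Subtracting Eq. (3) at $z$ from Eq. (3) at the seed, we find for every $z\ne0$ in $\mathcal A_M$

$$\int K(z,z')\,d\omega_M(z')=\int(u-u')_+\,d\omega_M(z'). \tag{8}$$

We now relate the width to four distributions.

(a) *The joint distribution $N(\alpha,x,M)$.* Growth is carried by the sites with $\alpha\approx1$ [16]. Appendix A gives the finite-size form that we need: with $\eta=(\ln R)^{-1/3}$,

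$$\sum_{|\alpha_i-1|>7\eta}p_i\le C\eta. \tag{9}$$

Divide the range $|\alpha-1|\le7\eta$ into bins of width $1/\ln R$. Within a bin, $p_i$ varies by at most a factor $e$. Suppose that in all these bins the sites have mean position $\bar x(1)+o(1)$ and standard deviation $\xi(1,M)+o(1)$. This holds for Eq. (2) with continuous $\bar x(\alpha)$ and $A(\alpha)$. Comparing weighted and unweighted averages in each bin then gives

$$\xi^2+[\bar x-\bar x(1)]^2\le e\,\xi^2(1,M)+o(1),\qquad \xi^2\ge e^{-1}\xi^2(1,M)-o(1). \tag{10}$$

(b) *The deposition probability $P(x,M)$.* Integrating Eq. (8) against $\omega_M$ gives

$$\Gamma_M=2W[\omega_M]. \tag{11}$$

*The width of the growth zone is twice the anisotropy of the growth measure.*

(c) *The mass.* Define

$$W_M=\frac2{M^2}\sum_{1\le i<j\le M}K(z_i,z_j),\qquad I_M=\frac2{M^2}\sum_{1\le i<j\le M}(u_i-u_j)_+. \tag{12}$$

The quantity $W_M$ is computed from a snapshot, without knowing the order of arrival. The quantity $I_M$ measures how far later particles land behind earlier ones.

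We use the following consequence of the Azuma–Hoeffding inequality. Let $Y_j$, $j\le M$, be determined by $z_0,\dots,z_j$, with $|Y_j|\le B$. Replace each $Y_j$ by its mean conditioned on $z_0,\dots,z_{j-1}$. This changes $\sum_jY_j$ by at most $2B\sqrt M\ln M$, except with probability $2e^{-(\ln M)^2/2}$. These probabilities are summable, so the bound holds almost surely for all large $M$.

Take $Y_j=\sum_{1\le i<j}[K(z_i,z_j)-(u_i-u_j)_+]$. Each term equals $\ln(r_j/|z_i-z_j|)$, so $|Y_j|\le M\ln M$. The conditional mean is zero by Eq. (8). Therefore

$$\langle W_M\rangle=\langle I_M\rangle,\qquad W_M=I_M+O(\epsilon_M)\ \text{ almost surely}, \tag{13}$$

where $\epsilon_M=M^{-1/2}(\ln M)^2$.

To interpret $W_M$, let $\mu_M$ spread a mass $1/M$ uniformly over the circle of radius $1/2$ about each of $z_1,\dots,z_M$. For $i\ne j$ this leaves the mean of $\ln|z_i-z_j|$ unchanged and alters $\ln\max(r_i,r_j)$ by at most $1/r_i+1/r_j$. The particles do not overlap, so $\sum_i1/r_i\le C\sqrt M$. The self-energies contribute $O(\ln M/M)$. Thus $W_M=W[\mu_M]+O(M^{-1/2})$ is the anisotropy of the mass.

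(d) *The density correlation function.* Let $Q_i$ be the ensemble distribution of $z_i$, and $Q_{ij}$ that of $(z_i,z_j)$. The connected pair correlation function is $G_M=\sum_{i\ne j}(Q_{ij}-Q_iQ_j)$, with $1\le i,j\le M$.

Let primes refer to a second, independent cluster. Its law is rotationally invariant, so $\langle\ln|z_i-z_j'|\rangle=\langle\max(u_i,u_j')\rangle$. For $i<j$, Eq. (3) gives $\langle\ln|z_i-z_j|\rangle=\langle u_j\rangle=\langle u_j'\rangle$. Subtracting,

$$V_M\equiv-\frac1{M^2}\iint\ln|z-z'|\,dG_M=\frac2{M^2}\sum_{i<j}\big\langle(u_i-u_j')_+\big\rangle. \tag{14}$$

Apart from self-energies, $V_M$ is the mean Coulomb energy of the deviation of one cluster from the ensemble-averaged density. The right side involves only one-particle radial distributions. *The deposition probability thus fixes the strength of the density fluctuations exactly.*

## III. BOUNDS ON THE WIDTH

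### A. The Outermost Site

Fix $0<b\le x_{\max}$, and let $\mathcal A'$ be the union of $\mathcal A_M$ with the disc $r\le bR$. A walker that first meets $\mathcal A'$ outside this disc first meets $\mathcal A_M$ at the same point. Hence the harmonic measure $\omega'$ of $\mathcal A'$ satisfies $\omega'\le\omega_M$ on $r>bR$. Since $\omega'$ is supported on $r\ge bR$, Eq. (3) applied to $\mathcal A'$ gives

$$\int[\ln(x/b)]_+\,d\omega_M\ \ge\ \int\ln(x/b)\,d\omega'=\ln\frac{\operatorname{cap}\mathcal A'}{bR}.$$

Rotate the outermost point onto the positive axis. The map $z\mapsto z+b^2R^2/z$ takes the exterior of $\mathcal A'$ onto the exterior of a continuum with the same capacity. That continuum contains $-2bR$ and $(x_{\max}+b^2/x_{\max})R$. By (ii),

$$\int[\ln(x/b)]_+\,d\omega_M\ge\ln\frac{(b+x_{\max})^2}{4b\,x_{\max}}. \tag{15}$$

For $b=1$ the left side is $\Delta_M/2$. For $b=\bar x$ it is at most the mean of $(x/\bar x-1)_+$, which is at most $\xi/(2\bar x)$. Every cluster therefore satisfies

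$$\Gamma_M\ge2\ln\frac{(1+x_{\max})^2}{4x_{\max}},\qquad \frac{\xi}{\bar x}\ge2\ln\frac{(\bar x+x_{\max})^2}{4\bar x\,x_{\max}}. \tag{16}$$

In particular $x_{\max}-\bar x\le C\sqrt\xi$. No site lies beyond $x_{\max}$. Combining this with Eq. (10), we obtain for every $\alpha$ that occurs in the cluster

$$\xi(1,M)\ge c\,[\bar x(\alpha)-\bar x(1)]_+^2-o(1). \tag{17}$$

*If any family of $\alpha$-sites stays ahead of the sites with $\alpha=1$, the latter are not localized.*

### B. Angular Fluctuations

Cover the plane with a polar grid of $n\ge2$ equal sectors and shells of thickness $\ell=2\pi/n$ in $u$. Define

$$S_n[\mu]=\sum_{\text{boxes }B}\Big[\mu(B)-\frac1n\,\mu(\text{shell containing }B)\Big]^2, \tag{18}$$

averaged over translations of the grid in $u$ and $\theta$.

Put $T(t)=(1-|t|/\ell)_+$. Two points share a shell with probability $T(u-u')$. They share a box with probability $T(u-u')T(\theta-\theta')$, where $|\theta-\theta'|\le\pi$. The Fourier transform of $T$ is $\ell s(k\ell)$, with $s(t)=4\sin^2(t/2)/t^2$. The subtraction in (18) removes the term $m=0$, so

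$$S_n[\mu]=\sum_{m\ne0}\int\frac{dk}{2\pi}\,\frac{\ell^2}{2\pi}\,s(k\ell)\,s(m\ell)\,|\hat\mu(k,m)|^2.$$

Since $s\le1$ and $t^2s(t)\le4$, we have $(k^2+m^2)\ell^2s(k\ell)s(m\ell)\le8$. Comparison with Eqs. (7) and (11) yields, for every $n$,

$$W[\mu]\ge\frac\pi4S_n[\mu],\qquad \Gamma_M\ge\frac\pi2S_n[\omega_M]. \tag{19}$$

### C. The Anisotropy of the Mass

We introduce the time averages

$$\bar\Gamma_M=\frac1M\sum_{j\le M}\Gamma_j,\qquad\tilde\Gamma_M=\frac1M\sum_{M/2<j\le M}\Gamma_j.$$

They satisfy $\tilde\Gamma_M\le\bar\Gamma_M\le\tilde\Gamma_M+\frac12\bar\Gamma_{\lfloor M/2\rfloor}$. One therefore tends to zero, or decays as a power, exactly when the other does.

To bound $I_M$ from above, note that $L_i\le L_j$ for $i<j$. Hence $(u_i-u_j)_+\le(u_i-L_i)_++(L_j-u_j)_+$, and

$$I_M\le\frac2{M^2}\sum_j\big[(M-j)(u_j-L_j)_++(j-1)(L_j-u_j)_+\big].$$

The $j$th term is at most $M\ln M$ and has conditional mean $(M-1)\Delta_j/2$. Thus $I_M\le\bar\Gamma_M+C\epsilon_M$.

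For the lower bound, replace $\sum_{i<j}(u_i-u_j)_+$ by its conditional mean for each $j$. Jensen's inequality gives

$$I_M\ge\frac2{M^2}\sum_{i<j}(u_i-L_j)_+-C\epsilon_M.$$

For $M/2<j\le M$, put $h_j=(u_j-L_j)_+\le\ln4$ and $J_j=[L_j,L_j+h_j]$. All these intervals lie in a range of length

$$\Lambda_M=\ln\big(4R_M/R_{\lceil M/2\rceil}\big).$$

For $i<j$, the intersection $J_i\cap J_j$ has length at most $(u_i-L_j)_+$. Let $v(t)$ count the intervals containing $t$, and put $H=\sum_jh_j=\int v\,dt$. By the Cauchy–Schwarz inequality,

$$2\sum_{i<j}(u_i-L_j)_+\ge\int v^2dt-H\ge\frac{H^2}{\Lambda_M}-H.$$

The conditional mean of $h_j$ is $\Delta_j/2\ge\Gamma_j/4$, so $H/M\ge\tilde\Gamma_M/4-C\epsilon_M$. With Eq. (13) we conclude that, almost surely for all large $M$,

$$\frac{\tilde\Gamma_M^2}{16\Lambda_M}-C\epsilon_M\ \le\ W_M\ \le\ \bar\Gamma_M+C\epsilon_M. \tag{20}$$

We always have $\Lambda_M\le\ln4M$. Hence *the time-averaged width decays as a power of $M$ if and only if the anisotropy of the mass does.* If doubling the mass multiplies the radius by a bounded factor, then $\Lambda_M$ is bounded. In that case *the time-averaged width tends to zero, at any rate, if and only if the anisotropy does.*

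Equations (19) and (20) also give, for all $n$ simultaneously,

$$\bar\Gamma_M\ge\frac\pi4S_n[\mu_M]-C\epsilon_M. \tag{21}$$

If the arms remain visible in the mass distribution on a single fixed grid, the time-averaged width stays positive.

## IV. MASS DEPENDENCE OF THE WIDTH

### A. Constant Width: $\xi(\alpha,M)=A(\alpha)$

Suppose that standard scaling holds, in the sense that $u_j-\ln j/D$ is uniformly integrable and converges in distribution to a variable $Y$. Let $Y'$ be an independent copy. Replacing these variables by $Y$ and $Y'$ changes each term of Eq. (14) by an amount that vanishes as $i,j\to\infty$. The sum becomes an integral over $t=i/j$:

$$V_\infty=\int_0^1dt\,\Big\langle\Big(Y-Y'+\frac{\ln t}{D}\Big)_+\Big\rangle=\frac12\Big\langle|Y-Y'|-\frac{1-e^{-D|Y-Y'|}}{D}\Big\rangle. \tag{22}$$

*The width of the growth zone, the fractal dimension and the density fluctuations are related without any free parameter.*

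If $Y$ has variance $\sigma^2$, then $V_\infty\le D\sigma^2/2$, which is also the leading term for a narrow zone. Moreover $V_\infty>0$ whenever $\sigma>0$, so the mass distribution is not self-averaging in the Coulomb norm.

Reference [8] reports $D=1.711$ and an ensemble width, measured from the seed, of $0.091/0.733\approx0.124$. If $Y$ is approximated by a Gaussian of this width, Eq. (22) predicts $V_\infty\approx0.011$. We know of no measurement of this number.

### B. Strong Localization: $\xi(\alpha,M)=A(\alpha)M^{-y}$

Equation (17) excludes this case as soon as $\bar x(\alpha)>\bar x(1)$ for one value of $\alpha$. There is a second obstruction, which needs neither Eq. (2) nor sites with $\alpha<1$.

Suppose that $\Gamma_M\le R_M^{-\kappa}$ for all large $M$, with $0<\kappa<1$. By Eq. (5) this is the case if $\nu'<\nu$. We show in Appendix B that the interior is then screened exponentially. As a result, every site with $\alpha_i\le\alpha$ satisfies

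$$|x_i-1|\le C_\alpha R^{-\kappa/2}\ln R, \tag{23}$$

where $C_\alpha$ depends only on $\alpha$. *Under strong localization, the sites with every finite $\alpha$ collapse onto the same circle.*

We can also count these sites. For large $\rho$, put $\delta=C_\alpha\rho^{-\kappa/2}\ln\rho$. Successive radii differ by a factor $1+O(R^{-\kappa/2})$ (Appendix B). We can therefore choose at least $c/\delta$ masses with $\rho\le R_M\le2\rho$ whose annuli (23) are disjoint. The largest of these clusters has $\rho^{D+o(1)}$ particles, so one of the annuli holds at most $\delta\rho^{D+o(1)}$ of them. If the exponents $D$ and $f(\alpha)$ exist, it follows that

$$f(\alpha)\le D-\kappa/2\qquad\text{for all finite }\alpha. \tag{24}$$

Reference [5] takes the maximum of $f(\alpha)$ to be $D$. *This property alone excludes $\nu'<\nu$.*

### C. Weak Localization: $\xi(\alpha,M)=A(\alpha)/\sqrt{\ln M}$

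Equation (17) does not depend on the rate at which the width vanishes. It therefore excludes case (C) with a decreasing $\bar x(\alpha)$ just as it excludes case (B).

In fact, the Gaussian form of case (C) is already inconsistent at $\alpha=1$. Up to subpower factors, Eq. (2) gives

$$N(1,x,M)\sim M^{\nu-[x-\bar x(1)]^2/2A^2(1)}.$$

This places many sites at every $x$ between $\bar x(1)$ and $\bar x(1)+A(1)\sqrt{2\nu}$. But Eqs. (10) and (16) require $x_{\max}-\bar x(1)\to0$.

## V. MULTIFRACTALITY

Let $Z(\varepsilon)$ be the probability that two independent probe walkers land within a distance $\varepsilon R$ of each other, with $\varepsilon\le1/2$. This is the correlation integral of the growth measure. It scales as $\varepsilon^{D_2}$, and simulations give $D_2<1$ [2,17].

The probability that at least one walker lands at $r<R/2$ is at most $\Delta_M/\ln2$, by Markov's inequality. Any other pair counted by $Z(\varepsilon)$ has $|u-u'|\le2\varepsilon$ and $|\theta-\theta'|\le\pi\varepsilon$. Such a pair shares a box of the grid with $n=\lfloor1/\varepsilon\rfloor$ with probability at least $1/4$.

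By Eqs. (18) and (19), the total probability of sharing a box is at most

$$\frac1n+S_n[\omega_M]\le2\varepsilon+\frac2\pi\Gamma_M.$$

Since $8/\pi+1/\ln2<4$, every cluster satisfies

$$Z(\varepsilon)\le8\varepsilon+4\Gamma_M. \tag{25}$$

Suppose that $Z(\varepsilon)\ge a\varepsilon^{D_2}$ with $D_2<1$ and $0<a\le1$. We need this only at the single scale $\varepsilon=(a/16)^{1/(1-D_2)}$, where $a\varepsilon^{D_2}=16\varepsilon$. Then

$$\Gamma_M\ge2\,(a/16)^{1/(1-D_2)}. \tag{26}$$

*Multifractal scaling with a mass-independent amplitude forces a growth zone of finite relative width.* If only $a=M^{-o(1)}$ is known, and the scaling extends down to a negative power of $M$, Eq. (26) still gives $\nu'=\nu$.

Finally, consider the spectrum in a fixed annulus $x_1<x<x_2$, with $1<x_1<x_2\le x_{\max}$. Let $x_0$ be the middle radius. Since $\ln x$ has mean zero, (iii) gives

$$\ln x_0\le\int[\ln(x_0/x)]_+\,d\omega_M\le C\,\omega_M(x\le x_0)^{1/2}.$$

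A walker thus reaches the circle $x=x_0$ with probability bounded below. From there, with a probability depending only on $x_1$ and $x_2$, a Brownian path closes a loop around the origin before leaving the middle half of the annulus. The cluster crosses the annulus, so such a walker is absorbed there.

The annulus therefore carries a growth probability bounded below independently of $M$. By Eq. (9), it contains $R^{1+o(1)}$ sites with $|\alpha_i-1|\le7\eta$. *The sites with $\alpha=1$ have their full dimension in every annulus between $R$ and the outermost tip.*

## VI. CONCLUSION

The sum rules (11), (13) and (14) express the width of the growth zone through the fluctuations of the cluster. They hold without scaling assumptions, as do the bounds (16), (20) and (25).

Of the three forms of $N(\alpha,x,M)$ proposed in Ref. [5], only constant width is compatible with the decreasing $\bar x(\alpha)$ reported there. A finite width follows independently from multifractality of the growth measure on the scale $R$, or from a persistent anisotropy of the mass. Table I summarizes these results.

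We have not proved that the width stays positive without any such input. When $\Lambda_M$ is bounded, Eq. (20) shows that the time-averaged statement is equivalent to showing that DLA does not become rotationally symmetric, which remains open. Our lower bounds concern the sites with $\alpha\approx1$, which carry the growth. They do not determine $\xi(\alpha,M)$ for other values of $\alpha$.

**TABLE I.** Consequences of a constant (A), power-law (B) or logarithmically vanishing (C) width of the growth zone.

| Property as $M\to\infty$ | (A) | (B) | (C) |
|---|---|---|---|
| $\bar x(\alpha)>\bar x(1)$ for some $\alpha$ | not excluded | excluded | excluded |
| $D_2<1$ with fixed amplitude | not excluded | excluded | excluded |
| Mass remains anisotropic | required if $\Lambda_M$ is bounded | excluded | excluded |
| $\sup_\alpha f(\alpha)=D$ | not excluded | excluded | not excluded |

## APPENDIX A: CONCENTRATION OF GROWTH AT $\alpha=1$

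We adapt Makarov's argument [16] to particles of finite size. We may assume that $R$ is large.

Let $\psi(w)=Rw+O(1)$ map $|w|>1$ conformally onto the exterior of $\mathcal A_M$, and put $\beta=\ln(\psi'/R)$. Univalence gives $(|w|^2-1)|\beta'(w)|\le6$. Makarov's inequality for Bloch functions [14,16] then bounds the mean of $|\beta|^2$ on the circle $|w|=1+1/R$ by $C\ln R$.

Divide this circle into $\lceil R\rceil$ equal arcs with midpoints $w_k$. On each arc $\beta$ varies by at most $C$. Call an arc good if $|\mathrm{Re}\,\beta(w_k)|\le\eta\ln R$. By Chebyshev's inequality, the fraction of arcs that are not good is at most $C/(\eta^2\ln R)=C\eta$.

For a good arc, put $y_k=\psi(w_k)$. Koebe's theorems [14] have two consequences. The image of the arc and the nearest point of $\mathcal A_M$ both lie within $CR^\eta$ of $y_k$. Also, the images of the disjoint discs $|w-w_k|<1/R$ contain disjoint discs of radius $R^{-\eta}/4$ about the $y_k$.

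The walker first meets the image of the circle at the image of a uniformly distributed point. By Beurling's estimate [15], a walker at distance $d$ from a continuum of diameter at least $d'$ travels a distance $d'$ without hitting it with probability at most $C(d/d')^{1/2}$. A walker arriving on a good arc is therefore absorbed within $R^{2\eta}$ of $y_k$, except with probability $CR^{-\eta/2}$.

Link particle $i$ to a good arc $k$ if $|z_i-y_k|\le2R^{2\eta}$. Comparing areas, each good arc is linked to at most $CR^{4\eta}$ particles, and each particle to at most $CR^{6\eta}$ good arcs. Except with probability $C\eta+CR^{-\eta/2}$, the walker attaches to a particle linked to its arc of arrival.

There are at most $CR^{1+4\eta}$ linked particles. Those with $p_i<R^{-1-5\eta}$ thus have total probability at most $CR^{-\eta}$.

There are at most $R^{1-7\eta}$ particles with $p_i>R^{-1+7\eta}$. They are linked to at most $CR^{1-\eta}$ arcs, on which the walker arrives with probability at most $CR^{-\eta}$.

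Since $R^{-\eta/2}\le C\eta$, Eq. (9) follows.

## APPENDIX B: SCREENING BEHIND A NARROW GROWTH ZONE

Let $\lambda$ be the uniform probability measure on the circle $r=R$. By Eq. (3), the logarithmic energy of $\omega_M-\lambda$ is

$$-2L_M+2\int\max(u,L_M)\,d\omega_M=\Delta_M.$$

Green's formula and the Cauchy–Schwarz inequality give, for any Lipschitz function $\varphi$ of compact support,

$$\Big[\int\varphi\,d(\omega_M-\lambda)\Big]^2\le\frac{\Delta_M}{2\pi}\int|\nabla\varphi|^2\,d^2z. \tag{B1}$$

Suppose that a point $\zeta$ of the circle lies at distance $d>0$ from $\mathcal A_M$. Take $\varphi=(1-|z-\zeta|/d)_+$. Then $\int\varphi\,d\omega_M=0$, $\int\varphi\,d\lambda\ge d/(2\pi R)$ and $\int|\nabla\varphi|^2d^2z=\pi$. Hence

$$d\le\pi R\sqrt{2\Gamma_M}. \tag{B2}$$

Now assume that $\Gamma_j\le R_j^{-\kappa}$ for all large $j$, and write $\gamma=R^{-\kappa/2}$. Equation (16) gives $x_{\max}\le1+C\gamma$. One particle increases the outer radius by at most 1, so $R_{j+1}/R_j\le1+CR_j^{-\kappa/2}$.

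Apply (B2) to all earlier clusters with $R_j\ge R/3$. It follows that every point with $1/2\le x\le1$ lies within a distance $d_0=C\gamma R$ of $\mathcal A_M$.

A Brownian path started at such a point encircles the disc of radius $d_0$ about it, before moving a distance $3d_0$, with a fixed positive probability. In doing so it hits the connected set $\mathcal A_M$. By the strong Markov property, the probability of penetrating to a radius $xR$ with $1/2\le x\le1$ is at most

$$C\exp[-c(1-x)/\gamma]. \tag{B3}$$

To attach to particle $i$, the walker must reach the radius $r_i+1$. Thus $p_i\ge R^{-\alpha}$ requires $1-x_i\le C_\alpha\gamma\ln R$ for large $R$. Together with the bound on $x_{\max}$, this proves Eq. (23).
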